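\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\PRO}{\mathsf{PRO}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Earn}{\textnormal{\textsc{Earn}}}
\newcommand{\Merge}{\textnormal{\textsc{Merge-Hedge}}}
\newcommand{\Search}{\textnormal{\textsc{Beam-Search}}}

\title{Short Proofs of the Optimal Regret\\ in Bilateral Trade with Interest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a platform that posts prices to a seller and a buyer in each of $T$ rounds, sees only whether they trade, and must end with a nonnegative balance in an account that earns interest. Ma, Song and Tong determined its optimal regret against the best fixed price at every rate $r=T^{-\theta}$, for adversarial and for correlated i.i.d.\ valuations. In both models the regret falls from $T^{3/4}$ to $T^{5/7}$ as the rate grows, up to logarithmic factors, but along different curves.

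We give a short, self-contained proof of this characterization. Both of our algorithms estimate a single quantity, the positive surplus traded by a price interval, which one unsubsidized round samples without bias. The adversarial algorithm runs exponential weights and merges intervals of small weight. The i.i.d.\ algorithm runs a beam search and then posts random pairs on a fixed schedule. Both lower bounds follow from one family of instances and one inequality about a single round.
\end{abstract}

\section{Introduction}

In \emph{bilateral trade}, an intermediary stands between the owner of an item and a potential buyer, and neither reveals what the item is worth to them~\cite{MS83}. In the online version~\cite{CCCFL24}, a fresh pair of traders appears in each of $T$ rounds. The platform quotes a price to each and learns whether the item changed hands. How well it can learn depends on its finances. If it may never lose money on a trade, its regret is linear~\cite{CCCFL24,AFF22}. If only its final balance must be nonnegative, the optimal regret is $\widetilde\Theta(T^{3/4})$~\cite{BCCF24,CJLZ26}. With enough outside money it is $\widetilde\Theta(T^{5/7})$~\cite{BCCF24,LCM25}.

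Ma, Song and Tong~\cite{MST26} let the balance earn interest at rate $r=T^{-\theta}$ per round. Their main result, summarized in Table~\ref{tab:rates}, shows how interest carries the regret from one of these two rates to the other.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Valuations & Strong interest & Transition & Weak interest\\
\midrule
Adversarial & $T^{5/7}$ for $\theta\le\frac{20}{21}$ & $T^{3\theta/4}$ & $T^{3/4}$ for $\theta\ge1$\\[3pt]
Correlated i.i.d. & $T^{5/7}$ for $\theta\le1$ & $T^{(2\theta+3)/7}$ & $T^{3/4}$ for $\theta\ge\frac98$\\
\bottomrule
\end{tabular}
\caption{The optimal regret at rate $r=T^{-\theta}$, up to polylogarithmic factors~\cite{MST26}.}
\label{tab:rates}
\end{table}

The proof is much longer than the statement. The adversarial upper bound calls the algorithms of \cite{BCCF24} and \cite{LCM25} as black boxes. The i.i.d.\ upper bound estimates the first-best surplus, finances its exploration round by round, screens intervals by their estimated probability mass, and solves a constrained program over two price pairs and a switching time. The lower bounds use two modifications of the instances of \cite{CJLZ26}, together with a theorem of \cite{BCCF24}. This leads to the following question.
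\begin{quote}\itshape
Can the whole characterization be derived from first principles in a few pages?
\end{quote}

\subsection{Our Contribution and Techniques}

We give such a derivation of Theorems~1--4 of \cite{MST26}, which keep their numbers here. The rates are theirs, and our contribution is the proofs. We state the bounds for all $r\in[0,1]$, and the lower bounds hold under two-bit feedback, as in \cite{MST26}. We use no earlier theorem about bilateral trade, only textbook probability and information inequalities. We do not treat the $\alpha$-regret extension of \cite{MST26}.

\paragraph{One score for every interval.}
To a price interval $[x,y]$ corresponds the subsidy pair that pays the seller $y$ and charges the buyer $x$. We score the interval by the surplus this pair trades, \emph{counting only trades of positive surplus}. The score dominates every fixed price in the interval, and it equals the trade probability of a random pair that needs no subsidy. Exploration therefore costs no money. The score overstates the true gain only when the seller's valuation lies in the interval, and then by at most its length. Neither algorithm estimates this error. Instead, both randomize over disjoint intervals, of which at most one contains the seller.

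\paragraph{Learning algorithm for adversarial valuations.}
We run exponential weights on $N^2$ price cells. In each round we merge the cells into $O(N)$ intervals, so that every merged interval has length and weight at most $1/N$. The interval containing the seller then contributes an error of at most $1/N^2$, while only $O(N)$ intervals need exploring. With $N\approx T^{1/7}$ this gives regret $\tO(T^{5/7})$. The same lemma, with other parameters, gives $\tO(T^{3/4})$, so it replaces both black boxes.

\paragraph{Learning algorithm for correlated i.i.d.\ valuations.}
We bisect intervals level by level and keep the $n$ best at each level. Either the best price survives to the last level, where subsidizing is cheap, or it is displaced by $n$ intervals that are almost as good. In the second case we pair up these intervals as in \cite{MST26}. We show that no optimization is needed after that. It suffices to post a uniformly random earning pair in the first half of the remaining rounds and a uniformly random subsidy pair in the second half. No profits, probability masses or first-best surplus are estimated.

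\paragraph{Hardness of learning.}
We add a multiple of the discounted profit to the gains-from-trade, and bound this sum in a single round for every price pair. Our instances are continuous along the relevant prices, so the actions need no discretization. The two valuation models correspond to two settings of the parameters.

\subsection{Related Work}

\paragraph{Repeated bilateral trade.}
Bernasconi et al.~\cite{BCCF24} introduced global budget balance, the subsidy pair of an interval, and the plan of first collecting profit on a multiplicative grid. Lemma~\ref{lem:earn} is an in-expectation version of their \textsc{Profit-Max} guarantee, which we reprove for completeness. Lunghi, Castiglioni and Marchesi~\cite{LCM25} saw that the loss of a subsidy pair is controlled by length times probability mass. They exploit this by estimating masses, refining a grid over blocks of rounds, and tracking sleeping experts. Our random probe extends the one-bit estimator of Azar, Fiat and Fusco~\cite{AFF22}. The routine \textsc{GFT-Est} of \cite{MST26} applies the same formula to earning pairs, and we apply it to subsidy pairs. Other optimistic substitutes for the gains-from-trade appear in \cite{Jin26,MST26}.

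Our hard instances descend from those of Chen et al.~\cite{CJLZ26}, which follow the costly-exploration scheme of \cite{CCCFL23}. From \cite{CJLZ26} we take the heavy atom that informative prices miss, the corner atoms, and the use of constant surplus to tie gains-from-trade to profit. Deterring subsidies by mass below the diagonal is an idea of \cite{BCCF24}.

\paragraph{Interest.}
Besides the model and the rates, we owe four ideas to \cite{MST26}. One is to wait for a small reserve to compound. Another is to bisect until many good intervals accumulate, and then to pair the first and last intervals of short blocks of about $1/(rT)$ intervals. The other two concern the lower bounds: scaling the adversarial instance by $(1+r)^{-t}$, and matching the mass below the diagonal to the accrued interest.

\paragraph{Adaptive discretization.}
Podimata and Slivkins~\cite{PS21} refine a partition where exponential weights puts its mass, in adversarial Lipschitz bandits. Our merging rule is similar in spirit, but it keeps the experts fixed and rebuilds the partition in every round. Keeping the best few cells at each depth is classical beam search; see \cite{BGV19} for a related method in black-box optimization.

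\section{Preliminaries}

\paragraph{Learning protocol.}
The horizon $T\ge2$ and the rate $r\in[0,1]$ are known. In round $t$ the seller and the buyer have valuations $s_t,b_t\in[0,1]$. The platform posts $(p_t,q_t)\in[0,1]^2$ and observes $Z_t=\ind{s_t\le p_t,\ q_t\le b_t}$. The gains-from-trade and the profit of a pair are
\[
\GFT_t(p,q)=(b_t-s_t)\ind{s_t\le p,\ q\le b_t},\qquad
\PRO_t(p,q)=(q-p)\ind{s_t\le p,\ q\le b_t}.
\]
A pair with $p\le q$ is an \emph{earning pair}, and both quantities are nonnegative for it. Any other pair is a \emph{subsidy pair}.

\paragraph{Budget balance with interest.}
The account satisfies $\Pi_1=0$ and $\Pi_{t+1}=(1+r)\Pi_t+\PRO_t(p_t,q_t)$. With $\gamma=1/(1+r)$, this reads
\begin{equation}\label{eq:account}
\gamma^t\,\Pi_{t+1}=\sum_{u\le t}\gamma^u\,\PRO_u(p_u,q_u).
\end{equation}
An algorithm is \emph{feasible} if $\Pi_{T+1}\ge0$ almost surely. Our algorithms keep $\Pi_t\ge0$ in every round.

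\paragraph{Benchmarks and regret.}
\emph{Adversarial} valuations are drawn before round~$1$ from an arbitrary law on sequences, and the benchmark is $\E\max_z\sum_t\GFT_t(z,z)$. \emph{Correlated i.i.d.}\ valuations are drawn independently across rounds from an unknown law on $[0,1]^2$, and the benchmark is $T\cdot\GFT^\star$, where $\GFT^\star=\max_z\E\,\GFT_t(z,z)$. The regret is the benchmark minus $\E\sum_t\GFT_t(p_t,q_t)$. We write $\REG^{\rm adv}(r)$ and $\REG^{\rm cor}(r)$ for the least worst-case regret of a feasible algorithm in the two models. Since $\max\E\le\E\max$,
\begin{equation}\label{eq:compare}
\REG^{\rm cor}(r)\le\REG^{\rm adv}(r).
\end{equation}

\paragraph{Notation.}
We write $x^+=\max\{x,0\}$, $1/0=\infty$, and $|I|$ for the length of an interval $I$. The symbol $\tO$ hides powers of $\log T$, and all hidden constants are absolute.

\paragraph{The score of an interval.}
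For $I=[x,y]\subseteq[0,1]$ with $x<y$, the \emph{subsidy pair of $I$} is $(y,x)$, and the \emph{score} of $I$ is
\[
g_t(I)=(b_t-s_t)^+\,\ind{s_t\le y,\ x\le b_t}.
\]
To \emph{probe} $I$ is to draw $Y$ uniformly from $[0,1]$ and post $(\min\{Y,y\},\max\{Y,x\})$.

\begin{lemma}\label{lem:score}
For every $I=[x,y]$ and all valuations:
\begin{enumerate}
\item[(i)] $\GFT_t(z,z)\le g_t(I)$ for every $z\in I$;
\item[(ii)] $\GFT_t(y,x)\ge g_t(I)-|I|\,\ind{x<s_t\le y}$;
\item[(iii)] a probe of $I$ posts an earning pair and trades with probability $g_t(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A trade at $(z,z)$ has $b_t\ge s_t$ and also occurs at $(y,x)$, which gives (i). The quantities $\GFT_t(y,x)$ and $g_t(I)$ differ only if $x\le b_t<s_t\le y$, and then by $s_t-b_t\le|I|$, which gives (ii). The two prices of a probe lie on either side of $Y$, and it trades exactly when $s_t\le y$, $x\le b_t$ and $s_t\le Y\le b_t$, which gives (iii).
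\end{proof}

\paragraph{Exponential weights.}
Let $\ell_1,\ell_2,\ldots$ be nonnegative vectors indexed by $n$ experts, let $\eta>0$, and let $Q_t$ be the distribution with $Q_t(i)\propto\exp(-\eta\sum_{u<t}\ell_u(i))$. We use the standard bound (see \cite{ACFS02}) that for every expert $i$,
\begin{equation}\label{eq:hedge}
\sum_t\bigl(\langle Q_t,\ell_t\rangle-\ell_t(i)\bigr)\le\frac{\ln n}{\eta}+\frac\eta2\sum_t\langle Q_t,\ell_t^2\rangle .
\end{equation}
Indeed, as $e^{-x}\le1-x+x^2/2$ for $x\ge0$, the logarithm of the total weight grows in round $t$ by at most $-\eta\langle Q_t,\ell_t\rangle+\frac{\eta^2}2\langle Q_t,\ell_t^2\rangle$. It starts at $\ln n$ and ends at no less than $-\eta\sum_t\ell_t(i)$.

\paragraph{Earning a reserve.}
Both algorithms begin by buying money with regret, at a logarithmic exchange rate.

\begin{lemma}[after \cite{BCCF24}]\label{lem:earn}
For every $B>0$ there is a procedure $\Earn(B)$ that posts earning pairs up to the first round $\tau$ in which its total profit reaches $B$, with $\tau=T$ if there is none, such that for every fixed valuation sequence and every $z\in[0,1]$,
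\[
\E\sum_{t\le\tau}\GFT_t(z,z)=\tO(B+T^{2/3}).
\]
\end{lemma}
\begin{proof}
Let $K=\lceil T^{1/3}\rceil$, and let $\mathcal A$ consist of the pairs $(i/K,j/K)$ with $0\le i<j\le K$ and $j-i\in\{1,2,4,\ldots\}$. Then $|\mathcal A|=O(K\log T)$. The procedure is Exp3 with $\eta=T^{-2/3}$. It posts $a_t\sim Q_t$ and sets $\ell_t(a)=\ind{a_t=a}(1-\PRO_t(a))/Q_t(a)$, with $\ell_t=0$ for $t>\tau$. The event $t\le\tau$ is decided before round $t$. On this event, given the past, $\ell_t(a)$ has mean $1-\PRO_t(a)$ and $\langle Q_t,\ell_t^2\rangle$ has mean at most $|\mathcal A|$. So \eqref{eq:hedge} gives, for every $a\in\mathcal A$,
\[
\E\sum_{t\le\tau}\PRO_t(a)\le\E\sum_{t\le\tau}\PRO_t(a_t)+\frac{\ln|\mathcal A|}\eta+\frac{\eta|\mathcal A|T}2\le B+1+\tO(T^{2/3}).
\]
Let $z\in[x,y]=[\frac iK,\frac{i+1}K]$, and let $\mathcal A_z$ consist of the $O(\log T)$ pairs of $\mathcal A$ with seller price $y$ or buyer price $x$. Suppose $s_t\le z\le b_t$. If $b_t-y\ge1/K$, some pair $(y,y+2^j/K)\in\mathcal A_z$ trades and earns at least $(b_t-y)/2$. Likewise, if $x-s_t\ge1/K$, some pair $(x-2^j/K,x)\in\mathcal A_z$ earns at least $(x-s_t)/2$. Since $b_t-s_t=(b_t-y)+(x-s_t)+1/K$, every round satisfies
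\[
\GFT_t(z,z)\le\frac3K+2\sum_{a\in\mathcal A_z}\PRO_t(a).
\]
Sum over $t\le\tau$ and take expectations.
\end{proof}

\section{Warm-Up: Learning Algorithm for Adversarial Valuations}

\begin{theorem}[Adversarial upper bound]\label{thm:adv-upper}
$\REG^{\rm adv}(r)=\tO\bigl(T^{5/7}+\min\{T,1/r\}^{3/4}\bigr)$.
\end{theorem}

At $r=T^{-\theta}$ this is the first row of Table~\ref{tab:rates}.

\paragraph{Overview.}
The work is done by Algorithm~\ref{alg:merge}, which ignores the account but limits the subsidy per round. We run it with small subsidies while a reserve compounds, and with larger subsidies afterwards. Its experts are the $K$ \emph{cells} $[\frac{i-1}K,\frac iK]$. For a union $I$ of consecutive cells, $Q_t(I)$ denotes their total weight.

\begin{algorithm}[ht]
\caption{$\Merge(N,K)$, for integers $1\le N\le K\le N^2$}\label{alg:merge}
\begin{algorithmic}[1]
\For{each round $t$}
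\State $Q_t\gets$ exponential weights on the cells, with $\eta=1/(NK^2)$; \ $\ell_t\gets0$
\State $\mathcal P_t\gets$ the partition of $[0,1]$ into cells
\While{the union $I$ of two adjacent parts of $\mathcal P_t$ has $Q_t(I)+|I|\le1/N$}
\State merge these two parts
\EndWhile
\If{a coin of bias $1/K$ shows heads}
\State probe a uniformly random $I\in\mathcal P_t$
\State $\ell_t(i)\gets K|\mathcal P_t|(1-Z_t)$ for every cell $i$ of $I$
\Else
\State draw $I\in\mathcal P_t$ with probability $Q_t(I)$ and post its subsidy pair
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:merge}
$\Merge(N,K)$ loses at most $1/N$ in money per round. On every fixed sequence of at most $H$ rounds, and for every $z\in[0,1]$,
\[
\E\sum_t\bigl(\GFT_t(z,z)-\GFT_t(p_t,q_t)\bigr)\le NK^2\ln K+\frac{4H}K .
\]
\end{lemma}
\begin{proof}
The quantities $Q_t(I)+|I|$ sum to $2$ over $\mathcal P_t$, and to more than $1/N$ over any two adjacent parts. Hence $|\mathcal P_t|\le4N$. Every part is a single cell, or has weight and length at most $1/N$. As $N\le K\le N^2$, in both cases
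\begin{equation}\label{eq:parts}
|I|\le1/N\qquad\text{and}\qquad Q_t(I)\,|I|\le1/K .
\end{equation}
The first bound proves the claim about money.

Let $I_t(i)$ be the part containing cell $i$, and let $\bar g_t=\sum_{I\in\mathcal P_t}Q_t(I)g_t(I)$. Given the past, Lemma~\ref{lem:score}(iii) shows that $\ell_t(i)$ has mean $1-g_t(I_t(i))$, and its second moment is at most $K|\mathcal P_t|\le4NK$. Apply \eqref{eq:hedge} to a cell containing $z$ and use Lemma~\ref{lem:score}(i):
\[
\E\sum_t\bigl(\GFT_t(z,z)-\bar g_t\bigr)\le NK^2\ln K+\frac{2H}K .
\]
At most one part $[x,y]$ has $x<s_t\le y$. By Lemma~\ref{lem:score}(ii) and \eqref{eq:parts}, the random subsidy pair therefore gains at least $\bar g_t-1/K$ in expectation. Probes gain at least $0$. So, given the past, round $t$ gains at least $(1-1/K)(\bar g_t-1/K)\ge\bar g_t-2/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv-upper}]
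Let $H=\min\{T,\lceil2\ln T/r\rceil\}$. Run the following phases until the horizon ends.
\begin{enumerate}
\item Run $\Earn(H^{3/4}+1)$.
\item Run $\Merge(N,N)$ with $N=\lceil H^{1/4}\rceil$ for $H$ rounds.
\item Run $\Merge(N,N^2)$ with $N=\lceil T^{1/7}\rceil$.
\end{enumerate}
After $j\le H$ rounds of the second phase, the account is at least $(1+r)^j(H^{3/4}+1-jH^{-1/4})\ge(1+r)^j$. If the third phase is reached, then $H<T$, so it starts with at least $(1+r)^H\ge e^{rH/2}\ge T$. This covers all remaining rounds, and the algorithm is feasible.

Condition on the valuation sequence and let $z$ be its best price. By Lemma~\ref{lem:earn}, the first phase has regret $\tO(H^{3/4}+T^{2/3})$ against $z$. By Lemma~\ref{lem:merge}, applied given the history at the start of each phase, the other two have regret $\tO(H^{3/4})$ and $\tO(T^{5/7})$. Finally, $H=\tO(\min\{T,1/r\})$.
\end{proof}

Taking $N=\lceil T^{1-\beta}\rceil$ and $K=\lceil T^{\beta/3}\rceil$ in Lemma~\ref{lem:merge} also recovers, for expected regret, the trade-off of \cite{LCM25}: regret $\tO(T^{1-\beta/3})$ with total subsidy at most $T^\beta$, for $\beta\in[\frac34,\frac67]$.

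\section{Learning Algorithm for Correlated i.i.d.\ Valuations}\label{sec:cor}

Let
\begin{equation}\label{eq:eps}
\rho=\min\{1,rT\},\qquad \eps=\min\bigl\{T^{-1/4},(\rho T)^{-2/7}\bigr\},
\end{equation}
so that $T^{-2/7}\le\eps\le T^{-1/4}$.

\begin{theorem}[Correlated i.i.d.\ upper bound]\label{thm:cor-upper}
$\REG^{\rm cor}(r)=\tO(\eps T)$.
\end{theorem}

At $r=T^{-\theta}$, the quantity $\eps T$ is the second row of Table~\ref{tab:rates}.

If $\eps=T^{-1/4}$, the theorem follows from Theorem~\ref{thm:adv-upper} and \eqref{eq:compare}. We thus assume $\eps=(\rho T)^{-2/7}$. We also assume $r=\rho/T\le1/T$. For a larger rate we simulate the algorithm for rate $1/T$. Its account is never negative, so the true account dominates it by induction on $t$.

Write $g(I)=\E\,g_t(I)$. For a distribution $\nu$ on price pairs, let $\GFT(\nu)$ and $\PRO(\nu)$ be the expected gains-from-trade and profit of one round. Set
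\[
m=\lceil\eps^{-1/2}\rceil,\qquad L=2+\lceil6/\rho\rceil,\qquad n=2mL .
\]
A \emph{family} is either one interval of length at most $\eps$, or $n$ intervals of equal length with disjoint interiors.

\paragraph{Overview of the algorithm.}
Lemma~\ref{lem:pair} turns any family into a price schedule that gains about the lowest score in the family and nearly pays for itself. Lemma~\ref{lem:search} finds a family whose scores are all at least $\GFT^\star-2\eps$. A reserve of order $\eps T$ covers the remaining deficit.

\begin{lemma}[Pairing]\label{lem:pair}
From a family $\mathcal F$ alone, one can construct distributions $\nu_1,\nu_2$ on price pairs such that, for every law of the valuations:
\begin{enumerate}
\item[(i)] $\GFT(\nu_1)+\GFT(\nu_2)\ge2\min_{I\in\mathcal F}g(I)-2\eps$;
\item[(ii)] $\alpha\,\PRO(\nu_1)+\beta\,\PRO(\nu_2)\ge-2\eps$ whenever $0\le(1+\rho/3)\beta\le\alpha\le1$;
\item[(iii)] $\nu_2$ uses only subsidy pairs, and $\nu_1$ uses only earning pairs or only subsidy pairs.
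\end{enumerate}
\end{lemma}
\begin{proof}
If $\mathcal F=\{I\}$, let both distributions post the subsidy pair of $I$. It gains at least $g(I)-\eps$ by Lemma~\ref{lem:score}(ii), and it costs at most $\eps$.

Otherwise, sort the $n$ intervals and cut the list into $2m$ blocks of $L$. The convex hulls of the blocks have disjoint interiors, so we can keep $m$ blocks whose hulls have length at most $1/m$. For a kept block with first interval $[x,x']$ and last interval $[y',y]$, consider the earning pair $(x',y')$ and the subsidy pair $(y,x)$. Let $\nu_1$ and $\nu_2$ post these two pairs, respectively, for a uniformly random kept block. Then (iii) holds.

Fix a kept block and let $A$, $A'$, $C$ be the events that $(x',x)$, $(y,y')$, $(y,x)$ trade. Then $A\cap A'$ is the event that $(x',y')$ trades, and $A\cup A'\subseteq C$. Hence $\mathbf 1_{A\cap A'}+\mathbf 1_C\ge\mathbf 1_A+\mathbf 1_{A'}$. Multiply by $(b_t-s_t)^+$ and apply Lemma~\ref{lem:score}(ii) to $[x,y]$:
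\begin{equation}\label{eq:pair-gft}
\GFT_t(x',y')+\GFT_t(y,x)\ge g_t([x,x'])+g_t([y',y])-\tfrac1m\ind{x<s_t\le y}.
\end{equation}
Next, $[x',y']$ contains $L-2\ge6/\rho$ intervals of the family, and $[x,y]$ is longer by two such intervals. So $y-x\le(1+\rho/3)(y'-x')$, and
\begin{align}
(1+\rho/3)\PRO_t(x',y')+\PRO_t(y,x)&\ge(y-x)\bigl(\mathbf 1_{A\cap A'}-\mathbf 1_C\bigr)\notag\\
&\ge-\tfrac1m\bigl(\ind{x<s_t\le y}+\ind{x\le b_t<y}\bigr).\label{eq:pair-pro}
\end{align}
Each of the events $x<s_t\le y$ and $x\le b_t<y$ occurs for at most one block. Averaged over the $m$ kept blocks, the error terms in \eqref{eq:pair-gft} and \eqref{eq:pair-pro} are thus at most $2/m^2\le2\eps$. Taking expectations gives (i) and $(1+\rho/3)\PRO(\nu_1)+\PRO(\nu_2)\ge-2\eps$. The latter implies (ii), because $\PRO(\nu_1)\ge0$ and $\beta\le1$.
\end{proof}

\begin{algorithm}[ht]
\caption{\Search}\label{alg:search}
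\begin{algorithmic}[1]
\State $D\gets\lceil\log_2(1/\eps)\rceil$; \ $J\gets\lceil\eps^{-2}\ln T\rceil$; \ $\mathcal B_0\gets\{[0,1]\}$
\For{$j=1,\ldots,D$}
\For{each half $I$ of each interval in $\mathcal B_{j-1}$}
\State probe $I$ for $J$ rounds and let $\hat g(I)$ be the fraction of trades
\EndFor
\State $\mathcal B_j\gets$ the $n$ halves with the largest $\hat g$, or all halves if there are fewer
\EndFor
\State among the sets $\mathcal B_j$ of size $n$ and the singletons $\{I\}$ with $I\in\mathcal B_D$, \Return a family $\mathcal F$ that maximizes $\min_{I\in\mathcal F}\hat g(I)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Search]\label{lem:search}
Algorithm~\ref{alg:search} posts only earning pairs and uses $\tO(\eps T)$ rounds. The probability that it returns a family with $\min_{I\in\mathcal F}g(I)<\GFT^\star-2\eps$ is at most $2/T$.
\end{lemma}
\begin{proof}
It uses at most $2nDJ=\tO(\eps^{-5/2}/\rho)$ rounds, which is $\tO(\eps T)$ because $\eps^{-7/2}=\rho T$. By Lemma~\ref{lem:score}(iii) and Hoeffding's inequality, each estimate errs by more than $\eps$ with probability at most $2/T^2$, given the history at its start. At most $T$ estimates are completed, so all are accurate to within $\eps$ except with probability $2/T$.

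Assume that they are, and let $z^\star$ be a best price. By Lemma~\ref{lem:score}(i), every probed interval containing $z^\star$ has $\hat g\ge\GFT^\star-\eps$. If such an interval belongs to $\mathcal B_D$, its singleton is a candidate. Otherwise, let $j$ be the first level at which no member of $\mathcal B_j$ contains $z^\star$. A half containing $z^\star$ was discarded there, so $\mathcal B_j$ has $n$ members, all with $\hat g\ge\GFT^\star-\eps$. Either way, the returned family has $\min\hat g\ge\GFT^\star-\eps$, and thus $\min g\ge\GFT^\star-2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor-upper}]
The algorithm runs three phases until the horizon ends.
\begin{enumerate}
\item Run $\Earn(9\eps T)$.
\item Run \Search, and apply Lemma~\ref{lem:pair} to its output.
\item Let $\tau$ be the number of rounds used so far and $h=\lfloor(T-\tau)/2\rfloor$. If $h\ge T/3$, post independent draws from $\nu_1$ for $h$ rounds and then from $\nu_2$ for $h$ rounds, but abort as soon as $\Pi_t<1$. Post $(0,1)$ in all other rounds.
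\end{enumerate}
Set $\tau=T$ if the third phase is not reached. Subsidy pairs are posted only when $\Pi_t\ge1$, so the algorithm is feasible.

\emph{Preparation.} The first $\tau$ rounds post earning pairs and lose at most $\tau\,\GFT^\star$. If $h<T/3$, then $T<3(\tau+1)\le6\tau$ and all rounds post earning pairs, so the whole horizon loses at most $6\tau\,\GFT^\star$. Let $\tau_1$ be the length of the first phase. The event $t\le\tau_1$ is independent of $(s_t,b_t)$, so Lemma~\ref{lem:earn} gives
\[
\GFT^\star\,\E\tau_1=\E\sum_{t\le\tau_1}\GFT_t(z^\star,z^\star)=\tO(\eps T).
\]
With Lemma~\ref{lem:search}, this gives $6\,\GFT^\star\,\E\tau=\tO(\eps T)$. Apart from at most one leftover round, it remains to treat the $2h$ scheduled rounds when $h\ge T/3$. Condition on the first $\tau$ rounds.

\emph{Aborting is unlikely.} Draw the scheduled pairs $a_t$ for all $\tau<t\le\tau+2h$, whether or not they are posted, and let $V=\sum_t\gamma^t\PRO_t(a_t)$. Match round $t$ of the first half with round $t+h$. Since $\gamma^t/\gamma^{t+h}\ge1+rh\ge1+\rho/3$, Lemma~\ref{lem:pair}(ii) gives $\E V\ge-2\eps h\ge-\eps T$. The terms of $V$ are independent and lie in $[-1,1]$, so by Chebyshev's inequality
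\[
\Pr[V<-2\eps T]\le\frac1{\eps^2T}\le\eps .
\]
Suppose that $V\ge-2\eps T$. By Lemma~\ref{lem:pair}(iii), the positive terms of $V$ precede the negative ones, so every partial sum is at least $-2\eps T$. As $\gamma^T\ge1/e$, identity \eqref{eq:account} shows inductively that $\Pi_t\ge9\eps T/e-2\eps T\ge1$ in every scheduled round. Hence the algorithm aborts with probability at most $\eps$.

\emph{Gains.} An abort forfeits at most $T$. By Lemma~\ref{lem:pair}(i), the scheduled rounds therefore gain at least
\[
2h\Bigl(\min_{I\in\mathcal F}g(I)-\eps\Bigr)-\eps T
\]
in expectation. By Lemma~\ref{lem:search}, they contribute at most $4\eps T+2$ to the regret.
\end{proof}

\section{Hardness of Learning}

In this section the algorithm may see both bits $\ind{s_t\le p_t}$ and $\ind{q_t\le b_t}$, and we use only that $\E\,\Pi_{T+1}\ge0$.

\begin{theorem}[Adversarial lower bound]\label{thm:adv-lower}
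$\REG^{\rm adv}(r)=\Omega\bigl(T^{5/7}+\min\{T,1/r\}^{3/4}\bigr)$.
\end{theorem}

\begin{theorem}[Correlated i.i.d.\ lower bound]\label{thm:cor-lower}
$\REG^{\rm cor}(r)=\Omega(\eps T)$, with $\eps$ as in \eqref{eq:eps}.
\end{theorem}

\subsection{One Family of Hard Instances}

Fix an integer $1\le H\le T$ and a number $\xi\in[H^{-1/3},H^{-1/4}]$, and set
\[
\delta=10^{-8}\xi,\qquad K=4\lceil\xi^3H\rceil,\qquad c=300K\delta .
\]
Since $K\le8\xi^3H$, we have
\begin{equation}\label{eq:c}
c\le2.4\cdot10^{-5}\,\xi^4H\le\tfrac1{100}.
\end{equation}
The construction also takes numbers $d$ and $c_1,\ldots,c_H\in[c/3,c]$ such that
\begin{equation}\label{eq:cond}
0\le c_t-c\gamma^t\le d\le\sqrt\delta/2\qquad\text{for all }t\le H .
\end{equation}

Let $M=[\frac25,\frac35]$, and split $[\frac25,\frac35)$ into $K$ equal half-open intervals $M_1,\ldots,M_K$. Let $\psi_k$ equal $-c/12$ on the left half of $M_k$, $+c/12$ on its right half, and $0$ elsewhere, and let $\psi_0=0$. Put $\varphi_k(q)=\frac25\int_q^1\psi_k$. For $k\ge1$, this is a tent of height $\delta$ that vanishes outside $M_k$.

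In instance $k\in\{0,\ldots,K\}$ the rounds are independent. After round $H$ the valuations are $(0,0)$. In round $t\le H$, the law of $(s_t,b_t)$ consists of four atoms and four segments, each segment parametrized by $x\in M$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
Atom & Mass & Segment & Density in $x$\\
\midrule
$(\frac25,\frac35)$ & $1/5$ & $(x+d,\,x)$ & $1$\\
$(0,0)$ & $1/5$ & $(x,\,x+\frac3{10})$ & $c_t$\\
$(0,1)$ & $(1-c_t)/5$ & $(0,\,x)$ & $c_t(7-10x)/4+\psi_k(x)$\\
$(1,0)$ & $(1-c_t)/5$ & $(\frac25,\,x)$ & $c_t(10x-3)/4-\psi_k(x)$\\
\bottomrule
\end{tabular}
\end{center}
The densities are nonnegative because $c_t/4\ge c/12$, and the total mass is $1$. At each $x$, the last two segments together have density $c_t$, and for $k=0$ their mean surplus is $\frac3{10}$, like that of the second segment. The perturbation $\psi_k$ moves mass between the last two segments. It makes the prices in $M_k$ better, but only a seller price below $\frac25$ can detect it.

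Write $\E_k$ for the expectation in instance $k$, and let $G_t=\frac1{25}+\frac{1-c_t}5+\frac{3c_t}{50}$.

\begin{lemma}[One round]\label{lem:round}
Let $t\le H$ and $0\le k\le K$. Every $z\in M$ has $\E_k\GFT_t(z,z)=G_t+\varphi_k(z)$, and every $(p,q)\in[0,1]^2$ satisfies
\[
\E_k\bigl[\GFT_t(p,q)+\tfrac34c\gamma^t\,\PRO_t(p,q)\bigr]\le G_t+d^2+\varphi_k(q)-\tfrac1{50}\ind{p<\tfrac25}.
\]
\end{lemma}
\begin{proof}
\emph{Case 1: $p,q\in M$.} Let $u=p-q$. The pair trades the atoms $(\frac25,\frac35)$ and $(0,1)$, mass $(u-d)^+$ of the first segment, mass $c_t(p-\frac25)$ of the second, and mass $c_t(\frac35-q)$ of the last two together. Hence
\begin{align*}
\E_k\GFT_t(p,q)&=G_t+\tfrac3{10}c_tu-d(u-d)^++\varphi_k(q),\\
\E_k\PRO_t(p,q)&=-u\bigl(\tfrac25+c_tu+(u-d)^+\bigr)\le-\tfrac25u .
\end{align*}
Taking $u=0$ gives the first claim. The inequality follows because, by \eqref{eq:cond},
\[
\tfrac3{10}(c_t-c\gamma^t)u-d(u-d)^+\le d\,u^+-d(u-d)^+\le d^2 .
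\]

\emph{Case 2: $p\ge\frac25$ and $q\le\frac35$, not both in $M$.} Replace the pair by $(\min\{p,\frac35\},\max\{q,\frac25\})$. Every point of the support with $s<b$ has $s\le\frac35$ and $b\ge\frac25$. So the replacement removes only trades with $s\ge b$, whose gains-from-trade and profit are nonpositive. It creates no trade, lowers the profit of none, and leaves $\varphi_k(q)$ unchanged. Case~1 now applies.

\emph{Case 3: $p<\frac25$ or $q>\frac35$.} The pair misses the atom $(\frac25,\frac35)$. All other positive surplus lies on the atom $(0,1)$ and on three segments of total mass $2c_t/5$. The left side is thus at most $\frac{1-c_t}5+\frac25c+\frac34c\le G_t-\frac1{50}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every feasible algorithm has regret at least $\delta H/4$ in one of the instances $0,\ldots,K$.
\end{lemma}
\begin{proof}
For $k\ge1$, let $N_k$ count the rounds $t\le H$ with $q_t\in M_k$, and let $N_k'$ count those among them with $p_t<\frac25$. Let $R_k$ be the expected regret in instance $k$ against the midpoint of $M_k$, or against $\frac12$ if $k=0$. This is at most the regret against the benchmark of either model.

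The rounds after $H$ yield no gains-from-trade and no positive profit, so \eqref{eq:account} gives
\[
\E_k\sum_{t\le H}\gamma^t\PRO_t(p_t,q_t)\ge0 .
\]
The valuations of a round are independent of its prices. Summing Lemma~\ref{lem:round} over $t\le H$ and using $d^2\le\delta/4$, we obtain
\begin{equation}\label{eq:regrets}
R_0\ge\frac1{50}\sum_{k=1}^K\E_0N_k'-\frac{\delta H}4,
\qquad
R_k\ge\delta\Bigl(\frac{3H}4-\E_kN_k\Bigr)\quad(k\ge1).
\end{equation}

We now compare instances $0$ and $k$. If $p\ge\frac25$, the points $(0,x)$ and $(\frac25,x)$ give the same feedback, so its law is the same in both instances. If $p<\frac25$, each of the four outcome probabilities changes by $\pm\frac52\varphi_k(q)$, which vanishes unless $q\in M_k$. In that case the four atoms produce the four different outcomes, so each outcome has probability at least $\frac16$. The relative entropy of such a round is at most its $\chi^2$-divergence, which is at most $4\cdot6\cdot(\frac52\delta)^2=150\delta^2$. The chain rule and Pinsker's inequality give
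\[
\E_kN_k\le\E_0N_k+H\sqrt{75\,\delta^2\,\E_0N_k'} .
\]

Suppose that $R_0<\delta H/4$. Then $\sum_k\E_0N_k'\le25\delta H$ by \eqref{eq:regrets}. Also $\sum_kN_k\le H$. Averaging over $k$ and using the concavity of the square root,
\[
\frac1K\sum_{k=1}^K\E_kN_k\le\frac HK+H\sqrt{\frac{1875\,\delta^3H}K}\le\frac H4+\frac H4 ,
\]
where we used $K\ge4$ and $K\ge\xi^3H=10^{24}\delta^3H$. By \eqref{eq:regrets}, some $k\ge1$ has $R_k\ge\delta H/4$.
\end{proof}

\subsection{Correlated i.i.d.\ Valuations}

Here the weights $c_t$ must be constant, and the segment below the diagonal absorbs the interest.

\begin{proof}[Proof of Theorem~\ref{thm:cor-lower}]
Take $H=T$, $\xi=\eps$, $c_t=c$ and $d=c\rho$, so that every instance is i.i.d. We have $0\le1-\gamma^t\le\min\{1,rT\}=\rho$. By \eqref{eq:c} and $\eps^{7/2}\rho T\le1$,
\[
d\le2.4\cdot10^{-5}\,\eps^4\rho T\le2.4\cdot10^{-5}\sqrt\eps\le\sqrt\delta/2 .
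\]
So \eqref{eq:cond} holds, and Lemma~\ref{lem:lower} gives regret at least $\delta T/4=\Omega(\eps T)$.
\end{proof}

\subsection{Adversarial Valuations}

Here the weights can follow the discount, so nothing is left to absorb.

\begin{proof}[Proof of Theorem~\ref{thm:adv-lower}]
The bound $\Omega(T^{5/7})$ follows from Theorem~\ref{thm:cor-lower} and \eqref{eq:compare}, since $\eps\ge T^{-2/7}$. For the other term, take $H=\min\{T,\lfloor1/r\rfloor\}$, $\xi=H^{-1/4}$, $c_t=c\gamma^t$ and $d=0$. Since $r\le1/H$, we have $\gamma^H\ge1/e$, so $c_t\in[c/3,c]$. Condition \eqref{eq:cond} is immediate. Lemma~\ref{lem:lower} gives regret $\Omega(H^{3/4})$, and $H\ge\frac12\min\{T,1/r\}$.
\end{proof}

\end{document}
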